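\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\fg{{\mathfrak{g}}}
\def\fsl{{\mathfrak{sl}}}
\def\fS{{\mathfrak{S}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\bpsi{{\boldsymbol{\psi}}}
\def\bg{{\boldsymbol{g}}}
\def\bl{{\boldsymbol{l}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bu{{\boldsymbol{u}}}
\def\bv{{\boldsymbol{v}}}
\def\bQ{{\boldsymbol{Q}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

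\title{Murphy's law for $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which monomials occur in the $q$-character of an arbitrary finite-dimensional simple $U_q(\widehat{\fg})$-module. For monomials with acyclic support, we give a necessary and sufficient condition and a formula for the multiplicity, in all types. We then show that for every $\fg \neq \fsl_2$, the occurrence of monomials encodes arbitrary systems of polynomial inequalities. Hence no linear conditions can complete the extremal monomial theorem to an exact criterion. Occurrence of monomials, simplicity of tensor products and reality of simple modules all lead to undecidable problems in linear families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

Fix a simple complex Lie algebra $\fg$ with simple roots $\{\alpha_i\}_{i \in I}$, and put $d_{ij} = (\alpha_i,\alpha_j)$, with short roots having square length $2$. Let $q \in \BC^*$ not be a root of unity, and write $d_i = d_{ii}/2$ and $q_i = q^{d_i}$. The type 1 finite-dimensional simple modules $L(\bpsi)$ of $U_q(\widehat{\fg})$ correspond to dominant monomials $\bpsi$, that is, to products of symbols $Y_{i,x}$ with $i \in I$ and $x \in \BC^*$ (\cite{CP2}). A simple module is real if its tensor square is simple, and imaginary otherwise.

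Let $\bQ$ be the quiver with vertex set $I \times \BC^*$ and an arrow
\[
(i,x) \longrightarrow (j,xq^{-d_{ij}}) \qquad \text{whenever } d_{ij} \neq 0 \text{ (including } j=i).
\]
By \cite{FM, FR}, the $q$-character of a simple module has the form
\begin{equation}
\label{eqn:character}
\chi_q(L(\bpsi)) = \bpsi \sum_{\bv} \mu_{\bv}^{\bpsi} A^{-\bv}, \qquad A^{-\bv} = \prod_{p \in \bQ} A_p^{-v_p},
\end{equation}
where $\bv$ runs over finitely supported dimension vectors of $\bQ$, and the $A_{i,x}$ are the simple root monomials of \cite{FR}. This paper is about the set of pairs $(\bpsi,\bv)$ for which $\mu_{\bv}^{\bpsi} \neq 0$.

For $\fg$ itself, the weights of a simple module are cut out by one congruence and the Weyl group translates of a system of linear inequalities. The quantum affine analogue of these inequalities was conjectured by Frenkel--Hernandez (\cite{FH}) and proved by Negu\c{t}.

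\begin{theorem}[\cite{N3}]
\label{thm:extremal}
Let $S_w$ be Chari's braid group operator attached to a Weyl group element $w$. If $\mu_{\bv}^{\bpsi} \neq 0$, then $\bpsi^{-1} S_w(\bpsi A^{-\bv})$ is a product of factors $A_p^{-1}$.
\end{theorem}

These conditions are linear in $\bv$ and in the exponents of $\bpsi$. It is pointed out in \cite{N3} that they are not sufficient, which leaves the question of what an exact criterion looks like.

\subsection{Acyclic monomials}

Attach to $\bpsi$ the vector $\bg(\bpsi)$ with entries
\[
g_{(i,x)} = \left(\text{exponent of } Y_{i,xq_i^{-1}} \text{ in } \bpsi \right) - \left(\text{exponent of } Y_{i,xq_i} \text{ in } \bpsi\right).
\]
Suppose that $\bv$ is supported on a finite full subquiver $Q \subset \bQ$ with no oriented cycles. Choose $\bm,\bl \in \BN^Q$ with $\bm - \bl = \bg(\bpsi)|_Q$ and $\bm \geq \bv$. Write $P^{\bm} = \bigoplus_p P_p^{\oplus m_p}$, where the $P_p$ are the indecomposable projective representations of $Q$. For $f \in \Hom(P^{\bl},P^{\bm})$, let
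\begin{equation}
\label{eqn:quot}
N_f = \Quot_{\bv}(\Coker f)
\end{equation}
be the scheme of $\bv$-dimensional quotient representations. Over a dense open set of $f$, these form a smooth projective family (possibly empty), so there is a monodromy action on $H^*(N_f) = H^*(N_f,\BC)$.

\begin{theorem}
\label{thm:acyclic}
For any dominant $\bpsi$, any $\bv$ as above and general $f$, the number $\mu_{\bv}^{\bpsi}$ is the dimension of the monodromy invariant part of $H^*(N_f)$. In particular,
\[
\mu_{\bv}^{\bpsi} \neq 0 \quad \Longleftrightarrow \quad \Coker f \text{ has a quotient of dimension } \bv.
\]
\end{theorem}

The Euler characteristic formula of \cite{DWZ, HL, KKOP} applies to all monomials, but only to reachable (hence real) modules. Theorem \ref{thm:acyclic} restricts the monomial instead, and covers imaginary modules. We derive it from Negu\c{t}'s residue formula (\cite{N1}), and the idea of reading that formula as multiplication by an Euler class is taken from \cite{N2}. Grassmannians of general representations were first related to simple modules by Nakajima (\cite{Na}), for the category $\mathcal{C}_1$ in simply-laced types; see also \cite{KQ}.

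\subsection{The universality theorem}

Our main result says that the set of pairs with $\mu_{\bv}^{\bpsi} \neq 0$ can be as complicated as any set defined by polynomial inequalities.

\begin{theorem}
\label{thm:main}
Let $\fg \neq \fsl_2$. Let $X \subset \BQ_{\geq 0}^{r+1}$ be defined by finitely many inequalities $\phi \geq 0$, where the $\phi$ are homogeneous integer polynomials of degree $D \geq 1$. Let $\nu : \BQ^{r+1} \rightarrow \BQ^k$ be the Veronese map, whose coordinates are the monomials of degree $D$. Then one can compute dominant monomials $\bpsi_1,\dots,\bpsi_k$ and dimension vectors $\bv_1,\dots,\bv_k$ such that, for all $\bn \in \BN^k$,
\[
\mu_{n_1\bv_1+\dots+n_k\bv_k}^{\bpsi_1^{n_1} \cdots \bpsi_k^{n_k}} \neq 0 \quad \Longleftrightarrow \quad \bn \in \BQ_{>0} \cdot \nu(X).
\]
\end{theorem}

For instance, the monomials which occur in a linear family may correspond, up to scaling, to the non-negative rational points of any given elliptic curve. So even for a fixed finite set of spectral parameters, Theorem \ref{thm:extremal} cannot in general be made exact by adding finitely many linear inequalities and congruences. The name ``Murphy's law'' for such statements is from \cite{V}.

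The same method applies to tensor products. By an \emph{affine family} we mean a function of $\bn \in \BN^k$ of the form
\[
\bpsi_{\bn} = \bpsi_0 \bpsi_1^{n_1} \cdots \bpsi_k^{n_k} \qquad \text{or} \qquad \bv_{\bn} = \bv_0 + n_1 \bv_1 + \dots + n_k \bv_k,
\]
built from dominant monomials or dimension vectors with spectral parameters in $q^{\BZ}$.

\begin{theorem}
\label{thm:undecidable}
Fix $\fg \neq \fsl_2$. No algorithm solves any of the following problems.
\begin{enumerate}[leftmargin=*]
\item Given affine families $\bpsi_{\bn}$ and $\bv_{\bn}$, decide whether $\mu_{\bv_{\bn}}^{\bpsi_{\bn}} \neq 0$ for some $\bn$.
\item Given affine families $\bpsi_{\bn}$ and $\bpsi'_{\bn}$, decide whether $L(\bpsi_{\bn}) \otimes L(\bpsi'_{\bn})$ is simple for some $\bn$.
\item Given two finite lists of affine families of dominant monomials, decide whether some $\bn$ makes all simple modules in the first list real and all those in the second list imaginary.
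\end{enumerate}
\end{theorem}

For $\fsl_2$, the factorization theorem of \cite{CP1} expresses all three problems in Presburger arithmetic, so they are decidable. Finding a counterpart of that theorem in higher rank is a basic problem of the subject (\cite[Problem 1.2]{Le}), and Theorem \ref{thm:undecidable} limits the form that a solution can take. The theorem concerns families: any single multiplicity can be computed.

The closest earlier results that we know of concern triangular bases of rank $2$ cluster algebras. Their supports are bounded by a conic, as conjectured in \cite{LLRZ} and proved in the skew-symmetric case by Li (\cite{Li1}, see also \cite{Li2}). Real modules in categories of acyclic cluster type were recently identified with cluster monomials by Sakamoto (\cite{Sa}). Reineke's universality theorem (\cite{R2}) also uses the Veronese map, but it concerns Grassmannians of special representations, whereas only general representations enter Theorem \ref{thm:acyclic}.

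To prove Theorems \ref{thm:main} and \ref{thm:undecidable}, we find wild trees inside $\bQ$. On these, the occurrence of a monomial becomes the vanishing of an $\Ext^1$ group, which in suitable families is a bilinear inequality. For $\fsl_3$, the tree we use only appears after a mutation, and we need an additional residue computation.

\section{The proof}

Throughout, $0 \in \BN$. The Euler form of a quiver is $\langle \bu,\bv \rangle = \sum_p u_pv_p - \sum_{p \rightarrow p'} u_pv_{p'}$, and a representation $V$ is rigid if $\Ext^1(V,V) = 0$.

\subsection{Residues}

Let $Q$ be any finite quiver without loops or multiple arrows, and fix $\bg \in \BZ^Q$ and $\bv \in \BN^Q$. Take variables $t_a$, with $v_p$ of them sitting at the vertex $p$. We write $a \in p$ for these, and $a \rightarrow b$ if there is an arrow from the vertex of $a$ to that of $b$. Let $\Sym$ denote summation over $\fS = \prod_p \fS_{v_p}$, and let $\Lambda = \BC[[t]]^{\fS}$. Let $\Delta$ be the product of the Vandermonde determinants at all vertices. For a total order $\prec$ on the variables, put
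\[
t^{\bg} = \prod_p \prod_{a \in p} t_a^{g_p}, \qquad \Pi = \prod_{a \rightarrow b} (t_b-t_a), \qquad \Pi_{\prec} = \prod_{a \rightarrow b, \ a \prec b} (t_b-t_a).
\]
We write $\Res_{\prec}$ for the coefficient of $\prod_a t_a^{-1}$ in the expansion where $|t_a| \ll |t_b|$ for $a \prec b$. Define two ideals of $\Lambda$, letting $h$ run over $\BC[[t]]$ and $\prec$ over all total orders:
\begin{equation}
\label{eqn:ideals}
\CS = \text{span} \left\{ \Sym \frac {h\Pi_{\prec}}{\Delta} \right\}, \qquad \CR = \left\{ F \ \Big| \ \Res_{\prec} \frac {hF\Delta}{t^{\bg}\Pi_{\prec}} = 0 \text{ for all } h, \prec \right\}.
\end{equation}
Set $\mu_Q(\bg,\bv) = \dim \CS/(\CS \cap \CR)$.

\begin{theorem}[\cite{N1}, see also {\cite[Subsection 1.2]{N2}}]
\label{thm:residue}
If $Q \subset \bQ$ is a finite full subquiver which contains the support of $\bv$, then $\mu_{\bv}^{\bpsi} = \mu_Q(\bg(\bpsi)|_Q,\bv)$.
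\end{theorem}

This is the local form of the cited formula, and we explain the translation. Let $(i_a,x_a)$ be the vertex of $a$, and put
\[
\zeta_{\prec} = \prod_{a \prec b, \ d_{i_ai_b} \neq 0} \frac {w_b - q^{-d_{i_ai_b}}w_a}{(w_b-w_a)^{\delta_{i_ai_b}}}.
\]
The relevant piece of the shuffle algebra is spanned by the symmetrizations of $h\zeta_{\prec}$ over variables of equal color $i_a$, for Laurent polynomials $h$. The multiplicity $\mu_{\bv}^{\bpsi}$ is the codimension in it of those $F$ for which all iterated residues of
\[
hF\zeta_{\prec}^{-1} \prod_a \psi_{i_a}(w_a)
\]
at $w_a = x_a$, taken in the order $\prec$, vanish. Here $\psi_i(w)$ is the $i$-th component of the highest $\ell$-weight, whose order of pole at $x$ is $g_{(i,x)}$. Under $w_a = x_a(1+t_a)$, the functions $\zeta_{\prec}$ and $\prod_a \psi_{i_a}(w_a)$ become $\Pi_{\prec}/\Delta$ and $t^{-\bg}$ up to units, which are absorbed by $h$. Only finitely many Taylor coefficients matter, and those of $h$ may be prescribed independently at the various permutations of the point $(x_a)$. This gives \eqref{eqn:ideals}.

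By homogeneity, it is enough to use monomials for $h$ when testing whether $\CS \subset \CR$. The resulting residues factor over the connected components of $Q$. Hence $\mu_Q(\bg,\bv) \neq 0$ if and only if the same holds on each component.

\subsection{Acyclic quivers}

Assume in this Subsection that $Q$ has no oriented cycles. Write $\bg = \bm - \bl$ with $\bm \geq \bv$ and $\bl \geq 0$, and define $N_f$ by \eqref{eqn:quot} for general $f$. Evaluation at the Chern roots of the tautological quotient bundles $\CV_p$ gives a ring homomorphism $\Lambda \rightarrow H^*(N_f)$. Theorem \ref{thm:acyclic} follows from Theorem \ref{thm:residue} and the next statement, since the class $1$ is monodromy invariant.

\begin{proposition}
\label{prop:acyclic}
We have $\CS = \Lambda$. The map $\Lambda \rightarrow H^*(N_f)$ has kernel $\CR$, and its image is the monodromy invariant part.
\end{proposition}

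\begin{proof}
There is an order with $\Pi_{\prec} = 1$, and taking $h \in \Lambda \Delta$ gives $\CS = \Lambda$.

For any order, each factor $(t_b-t_a)^{-1}$ of $\Pi_{\prec}^{-1}$ comes from an arrow $a \rightarrow b$ and is expanded in powers of $t_a/t_b$. Let us expand all factors of $\Pi^{-1}$ in this way, and write $\Res$ for the resulting residue. It is $\fS$-invariant, and it equals $\Res_{\prec}$ for any order with $\Pi_{\prec} = \Pi$. For the other orders, $\Pi/\Pi_{\prec}$ can be absorbed by $h$. After antisymmetrizing $h$, we conclude that
\begin{equation}
\label{eqn:radical}
F \in \CR \quad \Longleftrightarrow \quad \Res \frac {FG\Delta^2}{t^{\bg}\Pi} = 0 \text{ for all } G \in \Lambda.
\end{equation}

The variety $M = \Quot_{\bv}(P^{\bm})$ is a tower of Grassmann bundles (\cite{R1}). Indeed, going through the vertices in the direction of the arrows, $\CV_p$ is an arbitrary rank $v_p$ quotient of $\mathcal{O}^{m_p} \oplus \bigoplus_{p' \rightarrow p} \CV_{p'}$. In particular, $\Lambda \rightarrow H^*(M)$ is onto. For the bundle of rank $v$ quotients of a vector bundle with Chern roots $y_1,y_2,\dots$, the push-forward of a symmetric polynomial $F$ is
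\begin{equation}
\label{eqn:gysin}
\pm \frac 1{v!} \Res \frac {F(t_1,\dots,t_v) \prod_{a<b}(t_b-t_a)^2}{\prod_{a,k}(t_a-y_k)},
\end{equation}
expanded in powers of $y_k/t_a$. Iterating, the residue in \eqref{eqn:radical} is a non-zero constant times $\int_M FG\,t^{\bl}$.

Now $t^{\bl}$ is the top Chern class of the bundle $\bigoplus_p \CV_p^{\oplus l_p}$. The maps $f$ give sections of this bundle which generate it, and $N_f$ is the zero locus of $f$. Thus
\[
\mathcal{N} = \{(f,V) \mid V \in N_f\} \subset \Hom(P^{\bl},P^{\bm}) \times M
\]
is a vector bundle over $M$. By generic smoothness, a general $N_f$ is empty or smooth of the expected dimension, and
\[
\int_M FG\,t^{\bl} = \int_{N_f} FG.
\]
By the global invariant cycle theorem (\cite[4.1.1]{D}), the image of $H^*(M) = H^*(\mathcal{N})$ in $H^*(N_f)$ is the invariant part. The monodromy is semisimple (\cite[4.2.6]{D}), so the Poincar\'e pairing is non-degenerate on that part. Therefore \eqref{eqn:radical} holds if and only if $F$ restricts to $0$ on $N_f$.
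\end{proof}

For $\bu \in \BN^Q$, let $\bg^{\bu}$ be the vector with entries $u_p - \sum_{p' \rightarrow p} u_{p'}$, so that $\bg^{\bu} \cdot \bv = \langle \bu,\bv \rangle$.

\begin{corollary}
\label{cor:ext}
Suppose that $\bg = \bg^{\bu}$ and $\bv \leq \bu$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $\mu_Q(\bg,\bv) \neq 0$ if and only if $\Ext^1(V,V') = 0$ for some representations $V$ and $V'$ of dimensions $\bu-\bv$ and $\bv$.
\item Let $p \in Q$ and $n \geq u_p$. In the expansion of $y^n / \prod_{a \in p}(y-t_a)$ at $y = \infty$, the coefficients of the negative powers of $y$ lie in $\CR$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\bm = \bu + \bv$. By the standard projective resolution, the cokernels of the injective maps $f$ are precisely the representations of dimension $\bu$. The condition $N_f \neq \varnothing$ is closed in $f$, because $M$ is projective. Hence $\mu_Q(\bg,\bv) \neq 0$ if and only if every representation of dimension $\bu$ has a quotient of dimension $\bv$. By \cite[Theorem 3.3]{Sc}, this is equivalent to the condition in (i).

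On $N_f$, the bundle $\CV_p$ is a quotient of a trivial bundle of rank $u_p$. So $y^{u_p}/\prod_{a \in p}(y-t_a)$ restricts to the polynomial whose roots are the Chern roots of the kernel. This proves (ii).
\end{proof}

\subsection{A quiver with three vertices}

The polynomial conditions we need will all come from the quiver
\[
K : \qquad 1 \longrightarrow 2 \rightrightarrows 3.
\]
The following statement transports its representation theory to $U_q(\widehat{\fg})$.

\begin{proposition}
\label{prop:technical}
Let $\fg \neq \fsl_2$ and $s \geq 1$. One can compute monoid homomorphisms $\alpha \mapsto \bpsi(\alpha)$ and $\alpha \mapsto \bv(\alpha)$ from $(\BN^3)^s$ to dominant monomials and to dimension vectors, with spectral parameters in $q^{\BZ}$, which have the following properties. For $1 \leq j \leq s$, let $V_j$ and $V'_j$ be representations of $K$ of dimensions $\alpha_j$ and $\beta_j$.
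\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item If $\Ext^1(V_j,V_j') = 0$ for all $j$, then $\mu_{\bv(\beta)}^{\bpsi(\alpha+\beta)} \neq 0$.
\item If $\mu_{\bv(\beta)}^{\bpsi(\alpha+\beta)} \neq 0$, then $\langle \alpha_j,\beta_j \rangle \geq 0$ for all $j$.
\item If $V_j \oplus V_j'$ is rigid for all $j$, then $L(\bpsi(\alpha)) \otimes L(\bpsi(\beta))$ is simple.
\end{enumerate}
\end{proposition}

Its proof begins in Subsection \ref{sub:construction}. We first use it to prove the remaining theorems.

Let $S$ be the simple representation of $K$ at the vertex $1$, which is injective. For $x \in \BN$, let $E_x$ be the indecomposable representation of dimension $\epsilon_x = (0,x,x+1)$. Its two spaces are the binary forms of degrees $x-1$ and $x$, and its arrows multiply by the two variables. Recall that $\Hom(E_x,E_x) = \BC$, and that $\Ext^1(E_x,E_y) = 0$ for $x \leq y+1$. With $\delta = (0,1,1)$, we have
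\begin{equation}
\label{eqn:euler}
\langle \epsilon_x,\epsilon_y \rangle = y-x+1, \qquad \langle \epsilon_x,\delta \rangle = 1, \qquad \langle \delta,\epsilon_x \rangle = -1.
\end{equation}

\begin{lemma}
\label{lem:quadric}
There are explicit additive maps $\alpha,\beta : \BN^4 \rightarrow \BN^3$ such that
\[
\langle \alpha(\lambda),\beta(\lambda) \rangle = \lambda_3\lambda_4 - \lambda_1\lambda_2.
\]
Whenever this number is non-negative, $\Ext^1(V,V') = 0$ for some representations $V$ and $V'$ of $K$ of dimensions $\alpha(\lambda)$ and $\beta(\lambda)$.
\end{lemma}

\begin{proof}
Let $K'$ be the quiver with two vertices and three arrows from the first to the second. A representation of $K'$ is a linear map $U_1 \rightarrow U_2 \otimes \BC^3$. Since $E_3$ is $3$-dimensional at the vertex $2$, we obtain a representation of $K$ by placing $U_1$ at the vertex $1$ and $U_2 \otimes E_3$ on the other two vertices. This functor is exact and fully faithful, and its image is closed under extensions, because $E_3$ is rigid and has only scalar endomorphisms. So it preserves $\Hom$, $\Ext^1$ and the Euler form, and we may work with $K'$. There we take
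\[
\alpha = \lambda_1(1,1) + \lambda_3(1,2), \qquad \beta = \lambda_2(1,1) + \lambda_4(2,1).
\]
One computes $\langle \alpha,\beta \rangle = \lambda_3\lambda_4 - \lambda_1\lambda_2$ and $\langle \alpha,\alpha \rangle = -\lambda_1^2 - 3\lambda_1\lambda_3 - \lambda_3^2$.

The rest is a known property of $K'$ (compare \cite{R3}). Assume $\alpha \neq 0$. Then $\alpha$ is an imaginary root of $K'$, hence a Schur root (\cite{K}). By \cite[Theorem 6.1]{Sc}, the dimension $\alpha'$ of any subrepresentation of a general representation of dimension $\alpha$ satisfies $\langle \alpha',\alpha \rangle \geq \langle \alpha,\alpha' \rangle$. This says that $\alpha'$ is a non-negative linear combination of $\alpha$ and $(0,1)$. If $\langle \alpha,\beta \rangle \geq 0$, it follows that $\langle \alpha',\beta \rangle \geq 0$ for all such $\alpha'$. By \cite[Theorem 5.4]{Sc}, the general value of $\dim \Ext^1(V,V')$ is the maximum of the numbers $-\langle \alpha',\beta \rangle$, which is therefore $0$.
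\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider any system of $s$ inequalities
\begin{equation}
\label{eqn:system}
\lambda_1(\bn)\lambda_2(\bn) \leq \lambda_3(\bn)\lambda_4(\bn),
\end{equation}
in each of which the $\lambda$'s are linear forms with coefficients in $\BN$. Lemma \ref{lem:quadric} gives additive maps $\alpha,\beta : \BN^k \rightarrow (\BN^3)^s$. By (a) and (b), the system holds at $\bn$ if and only if
\[
\mu_{\bv(\beta(\bn))}^{\bpsi(\alpha(\bn)+\beta(\bn))} \neq 0.
\]
It remains to define $\BN^k \cap \BQ_{>0} \cdot \nu(X)$ by such a system.

Index the coordinates of $\bn$ by the monomials $\omega$ of degree $D$ in $\xi_0,\dots,\xi_r$. The cone over the Veronese variety is defined by the equations $n_{\omega_1}n_{\omega_2} = n_{\omega_3}n_{\omega_4}$ for $\omega_1\omega_2 = \omega_3\omega_4$, and each of these is a pair of inequalities \eqref{eqn:system}. A non-zero solution $\bn \in \BN^k$ has $n_{\xi_i^D} > 0$ for some $i$. It then equals $n_{\xi_i^D}$ times the value of $\nu$ at the non-negative rational point with coordinates $n_{\xi_i^{D-1}\xi_j}/n_{\xi_i^D}$. Finally, a condition $\phi \geq 0$ becomes a linear inequality $\lambda_1(\bn) \leq \lambda_3(\bn)$. Multiplying both sides by $\sum_{\omega} n_{\omega}$ puts it in the form \eqref{eqn:system}.
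\end{proof}

For Theorem \ref{thm:undecidable}, we also need to locate the real modules in one family. Take $s = 1$, and write $L(m,n) = L(\bpsi(1,n,n+m))$.

\begin{lemma}
\label{lem:real}
Suppose that $n = xm+b$, with $x \geq 3$ and $0 \leq b < m$. Then $L(m,n)$ is real if and only if $x+b \leq m$.
\end{lemma}

\begin{proof}
Put $a = m-b \geq 1$, so that
\[
(1,n,n+m) = (1,0,0) + a\epsilon_x + b\epsilon_{x+1}.
\]
Assume first that $a \geq x$. The space $\Ext^1(S,E_y)$ is the component $(E_y)_2$ of $E_y$ at the vertex $2$. Form the universal extension
\[
0 \rightarrow E_x^{\oplus x} \rightarrow R \rightarrow S \rightarrow 0.
\]
For $y \in \{x,x+1\}$, the group $\Ext^1(R,E_y)$ is the cokernel of the evaluation map $\Hom(E_x,E_y) \otimes (E_x)_2 \rightarrow (E_y)_2$. This map is multiplication of binary forms, so it is onto. Since $S$ is injective, we also get $\Ext^1(E_y,R) = 0$ and $\Ext^1(R,R) = 0$. Hence $R \oplus E_x^{\oplus (a-x)} \oplus E_{x+1}^{\oplus b}$ is rigid, and $L(m,n)$ is real by (c).

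Now assume that $a < x$. Put $\alpha = b\epsilon_{x+1}$ and $\beta = (1,0,0) + a\epsilon_x$. As $\Ext^1(E_{x+1}, S \oplus E_x) = 0$, property (a) gives $\mu_{\bv(\beta)}^{\bpsi(\alpha+\beta)} \neq 0$. If $L(m,n)$ were real, the multiplicativity of $\chi_q$ would give $\mu_{\bv(\beta)}^{\bpsi(2\alpha+2\beta)} \neq 0$. But $\langle \alpha,\beta \rangle = 0$, so
\[
\langle 2\alpha+\beta,\beta \rangle = 1 - a(x-a) < 0,
\]
which contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
By \cite{Ma}, no algorithm decides whether an integer polynomial has a zero in $\BN^r$. We reduce this question to each of the three problems.

(1) Homogenize the polynomial to a form $\phi(\xi_0,\dots,\xi_r)$ of degree $D \geq 1$. Apply Theorem \ref{thm:main} to the inequalities $\pm \phi \geq 0$, and fix $n_{\xi_0^D} = 1$. In the resulting affine family, the multiplicity is non-zero exactly at the points $\nu(1,\xi)$ with $\xi \in \BN^r$ and $\phi(1,\xi) = 0$.

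(2) Move the negative terms of the equation to the other side, and introduce new unknowns for products. We obtain a system of equations
\begin{equation}
\label{eqn:product}
z = xy,
\end{equation}
where $x,y,z$ are affine-linear forms with coefficients in $\BN$. To each equation we assign two copies of $K$, with dimension vectors
\[
\alpha_1 = \alpha_2 = x\epsilon_1 + z\delta, \qquad \beta_1 = \epsilon_y, \qquad \beta_2 = \epsilon_{y+2}.
\]
Taking all equations together, we obtain affine families $\bpsi(\alpha)$ and $\bpsi(\beta)$.

Suppose that $L(\bpsi(\alpha)) \otimes L(\bpsi(\beta))$ is simple. Property (a) with $V_j = 0$ gives $\mu_{\bv(\beta)}^{\bpsi(\beta)} \neq 0$, and hence $\mu_{\bv(\beta)}^{\bpsi(\alpha+\beta)} \neq 0$. The same holds with $\alpha$ and $\beta$ exchanged. So (b) and \eqref{eqn:euler} give
\[
xy - z = \langle \alpha_1,\beta_1 \rangle \geq 0, \qquad z - xy = \langle \beta_2,\alpha_2 \rangle \geq 0.
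\]
Conversely, if all equations \eqref{eqn:product} hold, then $\alpha_1 = \alpha_2 = x\epsilon_{y+1}$. Both $E_{y+1}^{\oplus x} \oplus E_y$ and $E_{y+1}^{\oplus x} \oplus E_{y+2}$ are rigid, so the tensor product is simple by (c).

(3) With two new unknowns, \eqref{eqn:product} becomes $w_1 = x^2$, $w_2 = y^2$ and $w_1+w_2+2z = (x+y)^2$. So it suffices to encode an equation $w = u^2$, where $u$ and $w$ are affine-linear forms with coefficients in $\BN$. Put $m = u+4$ and $n = w+8u+16$. The equation becomes $n = m^2$, and we always have $n-1 \geq 3m$. We claim that
\[
n = m^2 \quad \Longleftrightarrow \quad L(m,n) \text{ is real and both } L(m,n \pm 1) \text{ are imaginary}.
\]
If $n = m^2$, then the sum $x+b$ of Lemma \ref{lem:real} takes the values $2m-2$, $m$, $m+1$ at $n-1$, $n$, $n+1$. This proves one direction, since $m \geq 4$. For the other, write $n = xm+b$, so that $x+b \leq m$. As $L(m,n-1)$ is imaginary, we must have $b = 0$. As $L(m,n+1)$ is imaginary, we have $x+1 > m$. Thus $x = m$.
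\end{proof}

\subsection{Constructing $\bpsi(\alpha)$ and $\bv(\alpha)$}
\label{sub:construction}

From now on, $(i,a)$ stands for the vertex $(i,q^a)$ of $\bQ$. Choose a connected component of the full subquiver on $I \times \BZ$, and let $\bQ^-$ be its part with $a+d_i \leq 0$. For $p = (i,a) \in \bQ^-$, put
\[
z_p = \prod_{k \geq 0, \ a+d_i+kd_{ii} \leq 0} Y_{i,q^{a+d_i+kd_{ii}}}.
\]
On the vertices of $\bQ^-$, the vector $\bg(z_p)$ is $-1$ at $p$ and $0$ elsewhere. We will use the following results.

\begin{itemize}[leftmargin=*]
\item (\cite{HL}) The truncated $q$-character identifies the Grothendieck ring of a monoidal Serre subcategory $\mathcal{C}^-$ of $U_q(\widehat{\fg})$-modules with the cluster algebra whose initial seed is $(\{z_p\},\bQ^-)$. Truncation preserves the highest monomial of a simple module, and
\[
A_p^{-1} = \prod_{p' \rightarrow p} z_{p'} \prod_{p \rightarrow p'} z_{p'}^{-1}.
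\]
\item (\cite{KKOP}) Every cluster monomial is the class of a simple module.
\end{itemize}

The second result is stated for generic $q$. This suffices, because by Theorem \ref{thm:residue} the multiplicities in question do not depend on $q$.

We now choose a tree $T$ for each $\fg \neq \fsl_2$. If $\fg$ has rank at least $3$, pick $i \in I$ with two distinct neighbors $j$ and $k$. Let $T \subset \bQ$ be the full subquiver with center $(i,0)$ and arms
\begin{gather*}
(i,-d_{ii}), \ (i,-2d_{ii}); \qquad (k,-d_{ik}), \ (k,-d_{ik}+d_{kk}); \\
(j,-d_{ij}), \ (j,-d_{ij}+d_{jj}), \ (j,-d_{ij}+2d_{jj}).
\end{gather*}
In types $B_2$ and $G_2$, let $i$ be short and $j$ be long. Replace the second arm by $(i,2),(j,4)$ in type $B_2$, and by $(i,2),(i,4)$ in type $G_2$. Two vertices $(i',a)$ and $(j',b)$ are adjacent if and only if $|a-b| = |d_{i'j'}| \neq 0$. So in all these cases, $T$ is a tree with arms of lengths $2,2,3$.

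For $\fg = \fsl_3$, a component of $\bQ$ has vertex set $\BZ$ and arrows $k \rightarrow k+1$ and $k \rightarrow k-2$. Consider its full subquiver $\Sigma$ with the eleven vertices and the arrows
\begin{equation}
\label{eqn:sigma}
\begin{gathered}
1 \rightarrow -1 \rightarrow -3 \rightarrow -5, \qquad -1 \rightarrow 0 \rightarrow 1 \rightarrow 2, \\
12 \rightarrow 10 \rightarrow 8 \rightarrow 6 \rightarrow 4 \rightarrow 2 \rightarrow 0.
\end{gathered}
\end{equation}
Mutation at $2$ cancels the arrow $0 \rightarrow 1$ and creates an arrow $4 \rightarrow 0$. Let $T$ be the full subquiver of the mutated quiver on $\Sigma \setminus \{2\}$. Renaming its vertex $0$ as $*$, it is
\[
1 \rightarrow -1 \rightarrow -3 \rightarrow -5, \qquad -1 \rightarrow * \leftarrow 4 \leftarrow 6 \leftarrow 8 \leftarrow 10 \leftarrow 12.
\]

In every case, $T$ consists of a Dynkin quiver $T_0$ of type $E_6$ or $E_8$ and a path $p_1 \rightarrow p_2 \rightarrow p_3$, which meets $T_0$ only in $p_3$. The highest root of $T_0$ has coefficient $2$ at $p_3$. Let $\Theta$ be the corresponding indecomposable representation of $T_0$. Given a representation $V$ of $K$, place $V_1$ at $p_1$, $V_2$ at $p_2$, and $V_3 \otimes \Theta$ on $T_0$. As in the proof of Lemma \ref{lem:quadric}, this defines a functor $\Phi$ which preserves $\Hom$, $\Ext^1$ and the Euler form. We also write $\Phi$ for its effect on dimension vectors.

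\begin{proof}[Proof of Proposition \ref{prop:technical}]
Place $s$ translates of $T$ (or of $\Sigma$, if $\fg = \fsl_3$) in $\bQ^-$, far from each other and from the boundary. If $\fg = \fsl_3$, mutate at each copy of the vertex $2$. We obtain a seed, with variables $z'_p$, whose quiver contains $Q = T^{\sqcup s}$ as a full subquiver. Using the arrows of this seed, define for $p \in Q$
\[
\eta_p = (z'_p)^{-1} \prod_{p \rightarrow p'} z'_{p'}, \qquad \widehat{y}_p = \prod_{p' \rightarrow p} z'_{p'} \prod_{p \rightarrow p'} (z'_{p'})^{-1}.
\]
For a rigid representation $R$ of $Q$ of dimension $\bu$, put
\[
X_R = \prod_{p \in Q} \eta_p^{u_p} \sum_{\bv \leq \bu} \chi(\Quot_{\bv}(R)) \prod_{p \in Q} \widehat{y}_p^{\,v_p}.
\]
We have $X_{R \oplus R'} = X_RX_{R'}$. By \cite{CK, DWZ} and the separation formula of \cite{FZ}, $X_R$ is a product of compatible cluster variables obtained by mutations inside $Q$, times a Laurent monomial in the $z'_p$ with $p \notin Q$. Those cluster variables are polynomials in the latter variables, and are divisible by none of them. Since $X_R$ is visibly a polynomial in the same variables, the Laurent monomial has non-negative exponents. So $X_R$ is a cluster monomial, and hence the class of a simple module.

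Let us find its highest monomial. If $\fg \neq \fsl_3$, then $\widehat{y}_p = A_p^{-1}$, and we set $\bpsi_p = \eta_p$. If $\fg = \fsl_3$, then in each copy
\[
z'_2 = z_2^{-1}z_0z_3(1+A_2^{-1}),
\]
and $\widehat{y}_p$ is $A_p^{-1}$ times a power series in $A_2^{-1}$. We then define $\bpsi_p$ by substituting $z_2^{-1}z_0z_3$ for $z'_2$ in $\eta_p$. In both cases, $X_R$ is the class of $L(\bpsi^{\bu})$, where $\bpsi^{\bu} = \prod_p \bpsi_p^{u_p}$. Taking $R$ to be simple shows that each $\bpsi_p$ is dominant. We define
\[
\bpsi(\alpha) = \bpsi^{\Phi(\alpha)}.
\]
Property (c) now follows from $X_{R \oplus R'} = X_RX_{R'}$.

If $\fg \neq \fsl_3$, then $\bg(\bpsi^{\bu})|_Q = \bg^{\bu}$. We set $\bv(\alpha) = \Phi(\alpha)$. Properties (a) and (b) follow from Theorem \ref{thm:residue} and Corollary \ref{cor:ext}(i), as the vanishing of $\Ext^1$ makes the Euler form non-negative.

If $\fg = \fsl_3$, consider one copy of $\Sigma$. For $\bv \in \BN^T$, let $\widetilde{\bv} \in \BN^{\Sigma}$ have entries $\widetilde{v}_0 = \widetilde{v}_2 = v_*$, and agree with $\bv$ elsewhere. The definition of the $\bpsi_p$ shows that $\widetilde{\bg} = \bg(\bpsi^{\bu})|_{\Sigma}$ agrees with $\bg^{\bu}$ away from $0$ and $2$, while
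\begin{equation}
\label{eqn:tilde}
\widetilde{g}_0 = -n, \qquad \widetilde{g}_2 = u_* = g^{\bu}_* + n, \qquad \text{where } n = u_{-1}+u_4.
\end{equation}
We set $\bv(\alpha) = \widetilde{\Phi(\alpha)}$. The highest root of $E_8$ has coefficients $3$ and $6$ at the vertices $1$ and $-1$. So Lemma \ref{lem:sl3} below applies to each copy of $\Sigma$. Together with Theorem \ref{thm:residue} and Corollary \ref{cor:ext}(i), it gives (a) and (b).
\end{proof}

\subsection{The case of $\fsl_3$}

The quiver \eqref{eqn:sigma} has two oriented triangles, which share the arrow $0 \rightarrow 1$. We compare it with $T$ directly.

\begin{lemma}
\label{lem:sl3}
Let $\bv \leq \bu$ be dimension vectors of $T$ with $v_1 \leq v_{-1}$. Then
\[
\mu_T(\bg^{\bu},\bv) \neq 0 \quad \Longrightarrow \quad \mu_{\Sigma}(\widetilde{\bg},\widetilde{\bv}) \neq 0 \quad \Longrightarrow \quad \langle \bu-\bv,\bv \rangle_T \geq 0.
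\]
\end{lemma}

\begin{proof}
Identify the variables of $T$ at $*$ with those of $\Sigma$ at $2$. The symbols $\Delta,\Pi,\CS$ refer to $\Sigma$, and $\Delta_T,\Pi_T$ refer to $T$. Let $\Delta_0$ be the Vandermonde determinant at $0$, and put
\[
\rho_{k,k'} = \prod_{a \in k, \ b \in k'} (t_b-t_a), \qquad B_k = \frac {\rho_{1,k}}{\rho_{-1,k}} \prod_{b \in k} t_b^n \quad (k = 0,2).
\]

\emph{First implication.} Order the variables by listing the vertices as $1$, $-1$, $-3$, $-5$, $12$, $10$, \dots, $2$, $0$. Only the arrow $0 \rightarrow 1$ points backward, so the opposite order shows that $F = \rho_{1,0}$ lies in $\CS$. Take $h = G\Delta$, where $G$ is a symmetric polynomial in the variables of $T$. By \eqref{eqn:tilde}, the residue in \eqref{eqn:ideals} is
\begin{equation}
\label{eqn:contraction}
\Res_{\prec} \left( \frac {G\Delta_T^2}{t^{\bg^{\bu}}\Pi_T} \cdot \frac {B_0}{B_2} \cdot \frac {\Delta_0^2}{\rho_{2,0}} \right).
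\end{equation}
Let $H(y)$ be the polynomial part of $y^n/\prod_{a \in -1}(y-t_a)$, and put $B'_k = \rho_{1,k} \prod_{b \in k} H(t_b)$. The variables at $1$ and $-1$ come first in our order, and $n \geq u_{-1}$. Thus Corollary \ref{cor:ext}(ii), applied to the quiver $1 \rightarrow -1$, lets us exchange a factor $B_k$ for $B'_k$ under the residue.

Replace $B_0$ by $B'_0$, which is a symmetric polynomial in the variables at $0$. Since $\widetilde{v}_0 = \widetilde{v}_2$, the residue of $B'_0\Delta_0^2/\rho_{2,0}$ in these variables is $\pm v_*!\,B'_2$. (This is \eqref{eqn:gysin} for the rank $v_*$ quotients of a rank $v_*$ bundle.) Now replace $B'_2$ by $B_2$. We find that \eqref{eqn:contraction} equals
\[
\pm v_*! \, \Res \frac {G\Delta_T^2}{t^{\bg^{\bu}}\Pi_T}.
\]
If $\mu_T(\bg^{\bu},\bv) \neq 0$, this is non-zero for some $G$, by \eqref{eqn:radical}.

\emph{Second implication.} By assumption, there are monomials $h,h'$ and orders $\prec,\prec'$ for which the left-hand side of
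\begin{equation}
\label{eqn:symmetry}
\Res_{\prec} \frac {hF\Delta}{t^{\widetilde{\bg}}\Pi_{\prec}} = \Res_{\succ'} \frac {h'F'\Delta}{t^{\widetilde{\bg}}\Pi_{\succ'}}, \qquad F = \Sym \frac {h'\Pi_{\prec'}}{\Delta}, \quad F' = \Sym \frac {h\Pi_{\succ}}{\Delta},
\end{equation}
is non-zero. Here $\succ$ and $\succ'$ denote the opposite orders. To prove the equality, expand $F$ as a sum over $\sigma \in \fS$. The term of $\sigma$ involves the fraction
\[
\Pi_{\sigma(\prec')}/\Pi_{\prec} = \Pi_{\succ}/\Pi_{\sigma(\succ')}.
\]
After cancellation, its denominator only has factors $t_b-t_a$ with $a$ preceding $b$ in both $\prec$ and $\sigma(\succ')$. So the term may be expanded according to $\sigma(\succ')$. Applying $\sigma^{-1}$ and summing gives \eqref{eqn:symmetry}.

It follows that $F$ and $F'$ are non-zero homogeneous polynomials. A non-zero residue has degree $-\sum_p \widetilde{v}_p$, which gives
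\[
\deg F + \deg F' = \widetilde{\bg} \cdot \widetilde{\bv} + \deg \Pi - \sum_{p \in \Sigma} \widetilde{v}_p^{\,2} = \langle \bu-\bv,\bv \rangle_T + 2v_1v_*.
\]
It therefore suffices to show that both $F$ and $F'$ have degree at least $v_1v_*$.

Every total order makes some arrow of an oriented triangle point forward. So $F$ and $F'$ vanish whenever three variables along such a triangle are equal. Give general values to all variables outside the vertices $0$ and $1$. Let $Z$ be the set of values at the vertices $2$ and $-1$, so that $|Z| = v_*+v_{-1} \geq v_*+v_1$. We are reduced to the following claim.

\emph{Let $C$ be a non-zero polynomial, symmetric in $x_1,\dots,x_k$ and in $y_1,\dots,y_l$, which vanishes whenever $x_a = y_b \in Z$. If $|Z| \geq k+l-1$, then $\deg C \geq kl$.}

We argue by induction, the case $kl = 0$ being trivial. If $C$ vanishes on $x_1 = y_1$, then it is divisible by $\prod_{a,b}(x_a-y_b)$, and we are done. Otherwise, its restriction to $x_1 = y_1 = y$ is $C' \prod_{z \in Z}(y-z)$ with $C' \neq 0$. For general $y$, the polynomial $C'$ satisfies the hypothesis for $(k-1,l-1)$. Hence $\deg C \geq (k+l-1) + (k-1)(l-1) = kl$.
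\end{proof}

\subsection{Supports with cycles}

Theorem \ref{thm:acyclic} leaves open the general case in which the support of $\bv$ has oriented cycles. There one can still define $N_f$, using the Jacobian algebra of \cite{HL} in place of the path algebra. However, $\CS$ is then a proper ideal of $\Lambda$, and the proof of Proposition \ref{prop:acyclic} no longer applies. We do not know whether $N_f \neq \varnothing$ for general $f$ still implies $\mu_{\bv}^{\bpsi} \neq 0$.

\end{document}
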